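\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\lra}{\leftrightarrow}

\begin{document}

\begin{frontmatter}

\title{Matching Bounds for the Distribution of Dangling Ends in Two- and
Three-Dimensional Critical Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study rigorously the fraction $P(M)$ of the dangling ends of a critical
percolation cluster that have mass $M$. In $d=2$ and $d=3$ we prove that the
mean number of dangling ends heavier than a typical cluster of radius $r$
equals, up to constant factors, the mean number of boxes of radius $r$ needed to
cover the backbone. The tail exponent $\kappa=d_f^{\mathrm B}/d_f$ proposed by
Porto, Bunde and Havlin is therefore exact whenever the two fractal dimensions
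exist. The case $d=3$ uses recent estimates of Guo, Li and Zeng. On the
triangular lattice we determine $P(M)$ up to constant factors for every single
mass $M$. This gives $P(M)=M^{-(1+\kappa)+o(1)}$ with the transcendental
exponent $\kappa=0.866813\ldots$
\end{abstract}

\end{frontmatter}

Critical percolation is the basic example of a disordered medium in which
diffusion is anomalous. Once two terminals are chosen, a cluster splits into a
backbone, through which current can flow, and dangling ends, in which a random
walker loses most of its time \cite{Kesten}. Comb models of this motion
\cite{HBA} need the distribution of the teeth as an input. Porto, Bunde and
Havlin \cite{PBH} proposed that the masses of the dangling ends are distributed
as $M^{-(1+\kappa)}$ with $\kappa=d_f^{\mathrm B}/d_f$, the ratio of the fractal
dimensions of backbone and cluster; see also \cite{HJS}. Their scaling argument
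assumes a power law, assumes that the number of ends is proportional to the
backbone mass, and treats the masses as independent samples. On the basis of
simulations they put the relation forward as a very good approximation.

Much has since been proved about the cluster and the backbone. On the triangular
lattice $d_f=91/48$ \cite{LSW}, and Nolin, Qian, Sun and Zhuang \cite{NQSZ}
showed that $d_f^{\mathrm B}=2-\xi$, where $\xi=0.3566668367\ldots$ is the root
in $(1/4,2/3)$ of
\[
\frac{\sqrt{36\xi+3}}{4}+\sin\frac{2\pi\sqrt{12\xi+1}}{3}=0 .
\]
They also proved that $\xi$ is transcendental. The random walk on planar
clusters has a scaling limit \cite{DMMY}, and in $d=3$ Guo, Li and Zeng
\cite{GLZ} have obtained scaling relations for whole clusters. These results do
not say how the mass is shared among the dangling ends, and we know of no
earlier proof of the relation for $\kappa$ in either dimension.

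We consider site percolation on the triangular lattice ($d=2$), drawn as
$\mathbb Z^2$ with one diagonal in each face, and bond percolation on
$\mathbb Z^3$ ($d=3$), both at $p_{\mathrm c}$. The sample is a torus of side
$n$ with two terminals $a,b$ at distance at least $n/4$. Distances are taken in
the maximum norm, $B(z,r)$ is the box of radius $r$ around $z$, and radii are
rounded to integers. If $a\lra b$, let $\cC$ be the cluster of the terminals,
and let the backbone $\cB$ be the union of the self-avoiding open paths from $a$
to $b$. Otherwise both are empty.

With an extra edge $ab$ the backbone is 2-connected. Hence an \emph{ear}, that
is, a self-avoiding path which joins two different backbone sites and otherwise
avoids the backbone, becomes part of the backbone when it is opened. It follows
that each connected component $D$ of $\cC\setminus\cB$ is attached to exactly
one backbone site $x_D$, its root. These components are the dangling ends. We
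leave out of all counts the boundedly many ends rooted at $a$ or $b$. An end has
mass $|D|$ and radius $R(D)=\max_{y\in D}|y-x_D|$.

Let $N_=(M)$ and $N_\ge(M)$ be the mean numbers of ends of mass exactly $M$ and
at least $M$, and let $N=N_\ge(1)$. Pooling the ends of all configurations gives
the distribution
\[
P(M)=N_=(M)/N .
\]
An arm of length $r$ is an open path from a site to distance $r$. Let $\pi_1(r)$
be the probability that the origin has such an arm, and $\rho(r)$ the
probability that it has two which share only the origin. The mass of a cluster
of radius $r$ is of order $S(r)=r^d\pi_1(r)$. Let $\nu(r)$ be the mean of the
least number of boxes of radius $r$ that cover $\cB$. Then
$S_{\mathrm B}(r)=\nu(1)/\nu(r)$ measures the backbone mass per occupied box.

We write $f\asymp g$ if $cg\le f\le Cg$. The positive constants $c,C$ depend
only on the lattice and on parameters declared fixed, and never on $n$ or on the
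terminals. The constant $\varepsilon_0>0$ below is taken sufficiently small.

\begin{thm}\label{t1}
In $d=2$ and $d=3$ we have $N_\ge(S(r))\asymp\nu(r)$ for
$1\le r\le\varepsilon_0n$. In particular $N\asymp\E|\cB|$, and
\begin{equation}\label{tail}
\sum_{M\ge S(r)}P(M)\asymp\frac1{S_{\mathrm B}(r)} .
\end{equation}
\end{thm}

No power law is assumed here. If $S(r)=r^{d_f+o(1)}$ and
$S_{\mathrm B}(r)=r^{d_f^{\mathrm B}+o(1)}$, then (\ref{tail}) gives the tail
exponent $\kappa=d_f^{\mathrm B}/d_f$. In the plane we can resolve individual
masses. Let $r_M$ be the least $r$ with $S(r)\ge M$.

\begin{thm}\label{t2}
In $d=2$, for every integer $M$ with $1\le M\le\varepsilon_0S(n)$,
\begin{equation}\label{point}
P(M)\asymp\frac{1}{M\,r_M^2\,\rho(r_M)} .
\end{equation}
Hence $P(M)=M^{-(1+\kappa)+o(1)}$ as $M\to\infty$, uniformly in this range, with
\[
\kappa=\frac{48}{91}\,(2-\xi)=0.866813\ldots
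\]
\end{thm}

We use the FKG and BK inequalities and the planar Russo--Seymour--Welsh (RSW)
bounds \cite{Grimmett}, and Reimer's extension of BK to arbitrary events
\cite{Reimer}. Let $W(r,R)$ be the probability that $B(0,r)$ is joined to
distance $R$. There are $0<\eta\le\alpha<1$ such that
\begin{equation}\label{arm}
c(r/R)^\alpha\le \pi_1(R)/\pi_1(r)\asymp W(r,R)\le C(r/R)^\eta
\qquad(1\le r\le R).
\end{equation}
This is classical in $d=2$ \cite{Nolin}, and is \cite[Theorem 1.1]{GLZ} in
$d=3$. The latter theorem also provides a constant $L\ge5$ such that, in $d=3$,
\begin{equation}\label{two}
\Pp\big(y\lra y'\text{ in }B(z,Lr)\big)\ge c\,\pi_1(r)^2
\qquad\text{for }y,y'\in B(z,4r).
\end{equation}
In $d=2$ we put $L=5$.

For $d=3$ we need one more input. Take a finite graph with independent bonds of
arbitrary parameters, a vertex set $A$ and a vertex $o\notin A$. For a vertex
set $T$, let $p(T)$ be the minimum of $\Pp(T\lra\Gamma)$ over all fixed
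self-avoiding paths $\Gamma$ from $o$ to $A$. Then
\begin{equation}\label{feng}
\begin{split}
\Pp(o\lra T)&\ge\tfrac13\,p(T)\,\Pp(o\lra A),\\
\Pp(o\lra x,\ o\lra y)&\ge\tfrac1{36}\,p(\{x\})\,p(\{y\})\,\Pp(o\lra A).
\end{split}
\end{equation}
The first inequality is due to Feng, see \cite[(2.9)]{GLZ}. The second is
\cite[(2.7)]{GLZ} averaged over the path. The proof of
\cite[Theorem 1.1]{GLZ} uses an estimate from a companion paper listed there as
in preparation, and our result for $d=3$ inherits this dependence. The results
for $d=2$ do not.

For fixed $K$, the number $Y$ of sites of $B(z,Ks)$ that have an arm of length
$s$ satisfies
\begin{equation}\label{mom}
\E Y^q\le C\,S(s)^q .
\end{equation}
In $d=2$ this is known for every fixed $q$ \cite{moments}. In $d=3$ we need only
$q\le2$. Two sites $y,y'$ both have arms with probability at most
$\pi_1(\min(s,|y-y'|)/3)^2$, and summation gives (\ref{mom}) by (\ref{arm}),
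since $2\alpha<d$.

Finally, put $\tau=\Pp(a\lra b)$ and $b_r(z)=\Pp(\cB\cap B(z,r)\ne\emptyset)$.
A nonempty backbone is connected and has diameter at least $n/4$. Comparing
coverings with packings therefore gives, for $1\le s\le r\le n/10$,
\begin{equation}\label{cover}
c\,\frac rs\le\frac{\nu(s)}{\nu(r)}\le C\Big(\frac rs\Big)^d,\qquad
\sum_z b_r(z)\asymp r^d\nu(r),\qquad \tau\le C\,\frac rn\,\nu(r).
\end{equation}
Since $S(s)\le C(s/r)^{d-\alpha}S(r)$ and $2\alpha<d$, it follows that
\begin{equation}\label{sum}
\sum_{s=2^i\le r}S(s)^2\nu(s)\le C\,S(r)^2\nu(r).
\end{equation}

We begin with the number of dangling ends. The first lemma says that an occupied
box carries on average only boundedly many ends of its own size. The counting is
close in spirit to that behind the planar five-arm exponent \cite{KSZ}.

\begin{lem}\label{l1}
Fix $K$ and an integer $q\ge0$, with $q\le2$ if $d=3$. For $1\le s\le cn$,
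\[
\E\sum_{D:\,R(D)\ge s}|D\cap B(x_D,Ks)|^q\le C\,S(s)^q\,\nu(s).
\]
\end{lem}

\begin{pf}
For bounded $s$ the left side is at most $C\E|\cB|$, so let $s$ be large. By
(\ref{arm}) there is a constant $\lambda\le1/10$ with
$W(\lambda s+1,s/2)\le1/2$. Cover the torus, with bounded overlap, by boxes $V$
of radius $\lambda s$. The events $O_V=\{\cB\cap V\ne\emptyset\}$ satisfy
$\sum_V\Pp(O_V)\le C\nu(s)$. Each is increasing and is witnessed by a path
inside $\cB$.

Dangling ends are disjoint from $\cB$ and from each other. By BK, the
probability that at least $j\ge1$ ends of radius at least $s$ are rooted in $V$
is at most $2^{-j}\Pp(O_V)$. This proves the case $q=0$.

Every site of such an end has an arm of length $s/3$ inside the end. For
$q\ge1$, the ends rooted in $V$ thus contribute at most $(Y')^q$, where $Y'$
counts the sites within distance $Ks$ of $V$ that have an arm of length $s/3$
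avoiding $\cB$. Let $Y$ be the same count without the avoidance. BK gives
$\Pp(O_V,Y'\ge j)\le\Pp(O_V)\Pp(Y\ge j)$, and (\ref{mom}) finishes the proof.
\qed
\end{pf}

For the opposite bound we show that the cluster has its full density near the
backbone. Suppose that $B(z,r)$ contains no terminal. Let $\psi_r(z)$ be the
probability that $a$ and $b$ are joined to $B(z,r)$ by two open paths with no
common site. Clearly $\psi_r(z)\ge b_{r-1}(z)$.

\begin{lem}\label{l2}
If $r\le cn$ and $B(z,Lr)$ contains no terminal, then
\[
\Pp\big(z\in\cC,\ \cB\cap B(z,Lr)\ne\emptyset\big)\ge c\,\pi_1(r)\,\psi_r(z).
\]
\end{lem}

\begin{pf}
Put $V=B(z,r)$ and $V^+=B(z,Lr)$. Condition on the graph $H$ formed by the open
sites, or bonds, not contained in $V^+$. In the site model we may assume that
both terminals are open. Let $\Lambda$ be the set of backbone sites of $H$ if
$a\lra b$ in $H$, and let $\Lambda=\{a,b\}$ otherwise. Let $G$ be the whole
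configuration, with the edges of $H$ between sites of $\Lambda$ removed. All
probabilities in this proof are conditional on $H$, and all connections are in
$G$.

Take two disjoint paths from $V$ to the terminals and stop them when they first
meet $\Lambda$. They lie in $G$ and end at different sites. A uniformly random
partition of $\Lambda$ into two parts separates these sites with probability
$1/2$. By BK there is therefore a partition $\Lambda=J_1\cup J_2$ such that the
event defining $\psi_r(z)$ has probability at most $2q_1q_2$, where
$q_i=\Pp(J_i\lra V)$.

If $J_1\lra J_2$, then $G$ contains an ear of the backbone of $H$, or a path
from $a$ to $b$ when $H$ has none. By the definition of $\Lambda$ this path is
not contained in $H$, so $\cB$ meets $V^+$. It thus suffices to prove
\begin{equation}\label{glue}
\Pp(J_1\lra J_2,\ z\lra\Lambda)\ge c\,\pi_1(r)\,q_1q_2 .
\end{equation}
In $d=2$, apply FKG to the two events $J_i\lra V$, an open circuit around $z$ in
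$\{r\le|y-z|\le2r\}$, and an arm of length $2r$ from $z$.

In $d=3$ we use the second moment argument of \cite[Section 2]{GLZ}. Call sites
$w_0,\dots,w_r$ of $B(z,4r)$ a chain if $|w_i-w_j|\ge|i-j|$. Let
$T\subset B(z,4r)$ be at distance at least $r$ from the chain, and let $Z$ count
the $w_i$ joined to $T$ inside $V^+$. If $w_i$ and $w_j$ are both counted, one
of them has an arm of length $|i-j|/3$ that shares no bond with a path from the
other to $T$. By BK and (\ref{arm}), $\E Z^2\le Cr\pi_1(r)\E Z$, so
\[
\Pp(Z>0)\ge \frac{c\,\E Z}{r\,\pi_1(r)} .
\]
If $T$ is a single site, this is at least $c\pi_1(r)$ by (\ref{two}). If $T$ is
a second chain, the single-site bound gives $\E Z\ge cr\pi_1(r)$, and so
$\Pp(Z>0)\ge c$.

Every path from $\Lambda$ to $V$ contains a chain at distances $r,\dots,2r$ from
$z$, and another at distances $3r,\dots,4r$. Hence any fixed such path is joined
to $z$ with probability at least $c\pi_1(r)$, and any two are joined to each
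other with probability at least $c$. Contract each $J_i$ to a vertex $o_i$ and
take $A=V$ in (\ref{feng}). The first inequality, with $o=o_2$, shows that $o_2$
is joined to any fixed path from $o_1$ to $V$ with probability at least $cq_2$.
The second, with $o=o_1$, $x=z$ and $y=o_2$, now gives (\ref{glue}). \qed
\end{pf}

We can now make the mass balance of \cite{PBH} rigorous. We apply it separately
at each scale $r$, to the sites near the backbone.

\medskip\noindent\textbf{Proof of Theorem \ref{t1}.}
Apply Lemma \ref{l1} with $q=0$ to the ends of radius at least $r$. Apply it
with $q=2$, together with Markov's inequality, to those with $s\le R(D)<2s$. By
(\ref{sum}),
\[
N_\ge(S(r))\le C\nu(r)+\frac C{S(r)^2}\sum_{s=2^i\le r}S(s)^2\nu(s)\le C\nu(r).
\]

For the lower bound let $r$ be large. For $z\in\cC$ let $u(z)$ be the distance
from $z$ to the root of its end, with $u(z)=0$ on $\cB$. Suppose that $B(z,Lr)$
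contains no terminal and that $s\le r/8$. A self-avoiding path from $a$ to $b$
through $B(z,2s)$ contains two paths from the terminals to $B(z,r)$ and two
crossings of the annulus in between, all four disjoint. So
$b_{2s}(z)\le CW(s,r)^2\psi_r(z)$. If $s\le u(z)<2s$, then $\cB$ meets $B(z,2s)$
and $z$ has an arm of length $s-1$ avoiding $\cB$. By BK and (\ref{arm}),
\[
\Pp(s\le u(z)<2s)\le C\pi_1(s)W(s,r)^2\psi_r(z)
\le C(s/r)^\eta\,\pi_1(r)\psi_r(z).
\]
The bound for $s=1$ also covers $u(z)=0$. Sum over $s=2^i\le\varepsilon r$ and
subtract from Lemma \ref{l2}. For a small fixed $\varepsilon$ we get
\begin{equation}\label{near}
\Pp\big(z\in\cC,\ u(z)>\varepsilon r,\ \cB\cap B(z,Lr)\ne\emptyset\big)
\ge c\,\pi_1(r)\,b_{r-1}(z).
\end{equation}

Let $K\ge L$, and sum (\ref{near}) over the $z$ farther than $Kr$ from both
terminals. The omitted sites contribute at most $C(Kr)^d\tau$ to
$\sum_zb_{r-1}(z)$. By (\ref{cover}) the sum is therefore at least $cS(r)\nu(r)$,
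with $c$ independent of $K$, once $r/n$ is small in terms of $K$. By BK, the
part of the event with $u(z)>Kr$ has probability at most $\pi_1(Kr)b_{Lr}(z)$.
These probabilities sum to at most $CK^{-\eta}S(r)\nu(r)$.

Fix $K$ large, and let $m_D$ count the sites $z\in D$ with
$\varepsilon r<u(z)\le Kr$. We have shown the first of the bounds
\[
\E\sum_Dm_D\ge cS(r)\nu(r),\quad \E\#\{D:m_D>0\}\le C\nu(r),\quad
\E\sum_Dm_D^2\le CS(r)^2\nu(r),
\]
and Lemma \ref{l1} gives the other two. For a small fixed $\delta$, the ends
with $m_D<\delta S(r)$ supply at most half of the first sum. The
Cauchy--Schwarz inequality then gives
$\E\#\{D:m_D\ge\delta S(r)\}\ge c\nu(r)$. Replacing $r$ by a large constant
multiple and using (\ref{arm}) and (\ref{cover}), we obtain
\begin{equation}\label{lower}
\E\#\{D:\ |D|\ge S(r),\ R(D)\ge r\}\ge c\,\nu(r)\qquad(1\le r\le cn).
\end{equation}
The case $r=1$ of the theorem reads $N\asymp\nu(1)\asymp\E|\cB|$, and
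(\ref{tail}) follows. \qed

\medskip
From now on $d=2$. We first identify the backbone mass per box.

\begin{lem}\label{l3}
For $1\le r\le cn$ we have $S_{\mathrm B}(r)\asymp r^2\rho(r)$.
\end{lem}

\begin{pf}
By Menger's theorem, a site $z\ne a,b$ lies in $\cB$ exactly when it stays
joined to a terminal after the deletion of any one other site. Let $r\ge2$, and
let $z$ be farther than $2r$ from the terminals. Suppose that the event defining
$\psi_r(z)$ occurs, that $z$ has two disjoint arms of length $2r$, and that an
open circuit surrounds $z$ in $\{r\le|y-z|\le2r\}$. Deleting a site spares one
arm and one path to a terminal, and leaves the circuit connected. So $z\in\cB$.
The same gluing, with RSW, gives $\rho(2r)\asymp\rho(r)$. Therefore, by FKG and
BK,
\[
\Pp(z\in\cB)\asymp\rho(r)\psi_r(z),\qquad
b_{r-1}(z)\le\psi_r(z)\le Cb_{2r}(z)\le C\tau ,
\]
where the upper bound on $\psi_r(z)$ uses only the circuit.

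By (\ref{cover}), these sites contribute an amount comparable to
$r^2\rho(r)\nu(r)$ to $\E|\cB|$. In particular $s^2\rho(s)\nu(s)\le C\E|\cB|$
for all $s\le r$. The sites at distance in $(2s,4s]$ from the nearer terminal
thus contribute at most $Cs^2\rho(s)\tau\le C(s/n)\E|\cB|$, and those within a
bounded distance at most $C\tau$. Summing over $s=2^i\le r$, all the sites
within $2r$ of a terminal contribute less than half of $\E|\cB|$. \qed
\end{pf}

To pass from tails to single masses we use independent contributions from the
insides of open circuits. This device, and the idea of steering their sum into a
given interval, are taken from work of van den Berg and Conijn \cite{BC} on the
largest clusters. We combine them with Fourier inversion, treating each
frequency with circuits of a different size.

A \emph{$k$-cell} is a box $B(v,2k)$, with $v$ in a given square grid of spacing
$5k$. Its \emph{circuit} is the outermost open circuit around $v$ in
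$\{k\le|y-v|\le2k\}$, if there is one. Throughout, $k$ is at least a large
constant $k_0$. For a fixed circuit $\gamma$ in such an annulus, declared open,
let $X_\gamma$ be the number of enclosed sites joined to $\gamma$. Given a
family of cells, let $\cF$ record their circuits and the states of all sites not
enclosed by them. Conditionally on $\cF$, the enclosed sites form unconditioned
percolation, so the variables $X_\gamma$ are independent. An open path between
unenclosed sites can be rerouted along the circuits, even after one site has
been deleted. All such connections are therefore determined by $\cF$.

A long curve is joined to many circuits. Let $\Gamma$ be a fixed connected open
set of diameter above $32k$. Call a cell \emph{close} to $\Gamma$ if $B(v,3k)$
misses $\Gamma$ and $B(v,8k)$ meets it. A close cell has, with probability at
least $c$, a circuit joined to $\Gamma$ inside $B(v,16k)$. Indeed, by RSW and
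FKG we may require a circuit in the cell, a circuit in $\{8k\le|y-v|\le16k\}$
and a radial crossing of both annuli, and stop the resulting path when it
reaches $\Gamma$. The connection depends only on the component of $v$ in
$B(v,16k)\setminus\Gamma$.

We find a close cell by moving along a column of cells and stopping just before
$B(v,3k)$ first meets $\Gamma$. Every seventh column gives independent trials.
Hence, if $w$ columns each supply a close cell,
\begin{equation}\label{many}
\Pp(\text{fewer than $cw$ of these cells have a circuit joined to }\Gamma)
\le Ce^{-cw}.
\end{equation}

\begin{lem}\label{l4}
(i) There is $\theta<1$ such that each $t$ with $0<|t|\le\pi$ has a scale $k(t)$
with $S(k(t))\asymp1/|t|$ and $|\E e^{itX_\gamma}|\le\theta$ for every circuit
$\gamma$ of that scale.

(ii) For every circuit $\gamma$ of scale $k$ and every integer $j$,
\[
|\Pp(X_\gamma=j+1)-\Pp(X_\gamma=j)|\le C/S(k)^2 .
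\]
\end{lem}

\begin{pf}
Center the cell at $0$. Let $X=X_\gamma$, let $X'$ be its value after
$B(0,k/2)$ is resampled, and put $\Delta=X-X'$. A site counted in only one of
$X,X'$ is joined both to $\gamma$ and to $B(0,k/2)$ in that configuration. It
thus has an arm of length $k/5$, and (\ref{mom}) gives
$\E\Delta^4\le CS(k)^4$.

Let $X_{\rm in}$ be the contribution of $B(0,k/4)$ to $X$. An arm of length $3k$
from this box meets $\gamma$, so $\E X_{\rm in}\ge cS(k)$. Both $X_{\rm in}$ and
$X-X_{\rm in}$ are increasing. FKG inside $B(0,k/2)$ therefore gives
$\E\Delta^2\ge\E(X_{\rm in}-X'_{\rm in})^2$. With probability at least $c$, and
independently of $X_{\rm in}$, the resampled sites contain a closed circuit
around $B(0,k/4)$, and then $X'_{\rm in}=0$. So $\E\Delta^2\ge cS(k)^2$, and
\[
|\E e^{itX}|^2\le\E\cos t\Delta\le1-ct^2S(k)^2+Ct^4S(k)^4 .
\]
Take for $k(t)$ the largest $k\ge k_0$ with $|t|S(k)$ below a small constant. If
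there is none, then $|t|\ge c$ and we take $k(t)=k_0$. In that case $X$ takes
each of two consecutive values with probability at least $c$: open all enclosed
sites, or all except the center. This proves (i).

For (ii), let $\ell=k(t)$. If $\ell\le ck$, use the family of $\ell$-cells
enclosed by $\gamma$. Moving down from $B(0,k/2)$, at least $ck/\ell$ columns
supply an enclosed cell close to $\gamma$. Condition on $\cF$ and use (i) and
(\ref{many}). Since $S(k)\le C(k/\ell)^2S(\ell)$,
\[
|\E e^{itX_\gamma}|\le Ce^{-ck/\ell}\le C\exp\big(-c\sqrt{|t|S(k)}\,\big).
\]
If $\ell>ck$, then $|t|S(k)\le C$ and the last bound is trivial. By Fourier
inversion, the difference in (ii) is at most
$\int_{-\pi}^{\pi}|t|\,|\E e^{itX_\gamma}|\,\mathrm dt\le C/S(k)^2$. \qed
\end{pf}

Next we show that a single circuit can supply any sufficiently large mass of its
own order exactly.

\begin{lem}\label{l5}
For each $A$ there is $K_0$ with the following property. Fix $K\ge K_0$. If $k$
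is large and $\gamma$ is a circuit of scale $k$ with $\E X_\gamma\le AS(k)$,
then
\[
\Pp(X_\gamma=j)\ge c/S(k)\quad\text{for all integers }j\in[K_0S(k),KS(k)].
\]
\end{lem}

\begin{pf}
Center the cell at $0$ and write $X=X_\gamma$. For $\ell\le k/100$, consider the
$4\ell\times\ell$ and $\ell\times4\ell$ rectangles in $B(0,k/2)$ with corners in
$\ell\mathbb Z^2$. Let $\cE$ be the event that all of them have open crossings
in the long direction and that $B(0,k/4)$ is joined to $\gamma$. On $\cE$ the
crossings form a net joined to $\gamma$. By RSW and FKG, $\Pp(\cE)$ is bounded
below as long as $k/\ell$ is bounded.

An arm of length $3\ell$ from $B(0,k/4)$ meets the net. So FKG gives
\[
\E[X_{\rm in}\mid\cE]\ge ck^2\pi_1(\ell)\ge c(k/\ell)^\eta S(k).
\]
Also $\E X_{\rm in}^2\le CS(k)^2$ by (\ref{mom}). Take $k/\ell$ large and apply
the Cauchy--Schwarz inequality. For each fixed $K'$, all large $k$ and all
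circuits of scale $k$, we obtain
\begin{equation}\label{boost}
\Pp\big(X_\gamma\ge K'S(k)\big)\ge c(K').
\end{equation}

We also need an upper bound. A site $y$ counted in $X$ has an arm of length
$\ell$ or is joined to $\gamma$ inside $B(y,\ell)$. Call this event $F_y$. Drop
from $\cE$ the connection to $\gamma$ and the boundedly many rectangles that
meet $B(y,\ell)$. What remains is independent of $F_y$, and by FKG has
probability at most $C\Pp(\cE)$. So $\Pp(F_y\mid\cE)\le C\Pp(F_y)$, and
\[
\E[X\mid\cE]\le Ck^2\pi_1(\ell)+CAS(k).
\]
Let $\sigma=S(\ell)$, and let $g$ be the number of $\ell$-cells in $B(0,k/2)$
with centers in $5\ell\mathbb Z^2$. Then $g\sigma\asymp k^2\pi_1(\ell)$. Once
$k/\ell$ is large in terms of $A$, we have $\E[X\mid\cE]\le C_1g\sigma$. The
constants $C_1,C_2,C_3$ in this proof do not depend on $A$, $K$ or $g$.

Choose $\ell$ with $9C_1g\sigma\le j\le C_2g\sigma$, which is possible by
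(\ref{arm}). Then $\pi_1(\ell)/\pi_1(k)\asymp j/S(k)$. Hence $k/\ell$ and $g$
are bounded in terms of $K$, and they are as large as we wish if $K_0$ is large.

Let $\cF$ belong to these $g$ cells. Since $X$ and $\cE$ are increasing, FKG in
the enclosed sites gives
$\E[\,\E[X\mid\cF]\,\mathbf 1_{\cE}]\le\E[X\mathbf 1_{\cE}]$. So, with
probability at least $\Pp(\cE)/2$, all $g$ cells have circuits joined to
$\gamma$ and $\E[X\mid\cF]\le2C_1g\sigma$. Condition on such a value of $\cF$.
Then $X=X_0+X_1+\dots+X_g$, where $X_0\ge0$ is constant and the other terms are
the independent contributions of the cells. At least half of these have mean at
most $4C_1\sigma$. Among them choose disjoint index sets $Q$ and $T$, each of
size $h=\lfloor g/4\rfloor$. We use $T$ to come near $j$, and $Q$ to hit it.

For $i\in Q$, some value in $[0,8C_1\sigma]$ has probability at least
$c/\sigma$. By Lemma \ref{l4}(ii), the same holds for every value in an interval
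$I_i\subset[0,9C_1\sigma]$ of length $w=\lfloor c\sigma\rfloor$. Let $I$ be the
middle third of the sum of these intervals. Then
\begin{equation}\label{flat}
\Pp\Big(\sum_{i\in Q}X_i=m\Big)\ge c(h)/\sigma\qquad(m\in I).
\end{equation}
To see this, shift each $I_i$ to $[0,w]$ and shift $m$ accordingly. Let $h-1$ of
the variables lie within $w/(4h)$ of $m/h$. The value then required of the last
one lies in $[0,w]$.

For $i\in T$, call $X_i$ low if $X_i\le8C_1\sigma$, and high if
$5C_2\sigma\le X_i\le C_3\sigma$. By (\ref{boost}) and Markov's inequality, both
cases have probability at least $c$ when $C_3$ is large. Let $Z$ be the sum of
the terms outside $Q\cup T$. With probability at least $1/2$ we have
$Z\le4C_1g\sigma$.

Independently sample a low and a high value for each $i\in T$ from the
conditional laws, and replace low by high one index at a time. When
$Z\le4C_1g\sigma$, the sum $Z+\sum_{i\in T}X_i$ starts at most at $j-\max I$,
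ends at least at $j$, and rises by at most $C_3\sigma$ per step. For large $h$
the length of $I$ exceeds $C_3\sigma$, so the sum visits $j-I$. Each of the
$h+1$ patterns of low and high values has probability at least $c^h$. Therefore
\[
\Pp\Big(Z+\sum_{i\in T}X_i\in j-I\Big)\ge\frac{c^h}{2(h+1)} .
\]
With (\ref{flat}) and $\sigma\le CS(k)$, this proves the lemma. \qed
\end{pf}

We now apply these lemmas to dangling ends. A backbone site $x\ne a,b$ carries
at most one end, which we call $D_x$. Indeed, two ends would occupy two
non-adjacent neighbors of $x$. At most one of the other four neighbors is
adjacent to neither, whereas $x$ has two neighbors in $\cB$. Put $M_x=|D_x|$.

For given $s$ and $k\le cs$, assign each site $x$ to one box
$V=B(z,\lambda s)$ containing it, from the covering in the proof of Lemma
\ref{l1}. Use the grid centered at $z$. Let $\cF_x$ belong to the $k$-cells in
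$B(z,s)$ that contain none of $a,b,x$, and let $J_x$ be the number of their
circuits that lie in $D_x$.

By Menger's theorem and rerouting, $\cF_x$ determines whether $x\in\cB$ and
which unenclosed sites lie in $D_x$. An enclosed site lies in $D_x$ exactly when
it is joined to its circuit and that circuit lies in $D_x$. Since boxes are
convex, $\cF_x$ also determines whether $R(D_x)\ge s'$, for any $s'\le n/10$.
Given $\cF_x$, the mass $M_x$ is a nonnegative constant plus $J_x$ independent
variables $X_\gamma$.

\begin{lem}\label{l6}
There is $c_1>0$ such that, for $k\le cs$ and $s\le cn$,
\[
\sum_x\Pp\big(R(D_x)\ge s,\ J_x<c_1s/k\big)\le C\,\nu(s)\,e^{-cs/k}.
\]
\end{lem}

\begin{pf}
Fix $V$ and consider the open clusters of the annulus $\{s/8\le|y-z|\le s\}$.
Call one \emph{poor} if it crosses from distance $s/4$ to $s/2$ but contains the
circuits of fewer than $c_1s/k+2$ cells lying in the annulus. So large a cluster
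contains the circuit of a cell as soon as it contains any circuit around the
center in the annulus of that cell. Being poor is thus witnessed by the cluster
and its closed neighbors.

A poor cluster crosses one of four $s/4\times s$ rectangles in the short
direction, say from left to right. Let $\Gamma_1$ be the lowest open crossing of
this rectangle, $\Gamma_2$ the lowest strictly above $\Gamma_1$, and so on.
Every open crossing meets some $\Gamma_i$, and their mean number is bounded by
RSW and BK. Given $\Gamma_i$, the sites above it in the vertical strip are
unconditioned. Move down the columns that are farther than $16k$ from the sides
of the strip, and apply (\ref{many}). The boxes used lie in the annulus. For
small $c_1$, a poor cluster therefore exists with probability at most
$Ce^{-cs/k}$.

An end counted in the lemma, with root assigned to $V$, contains a poor cluster,
because its root is outside the annulus. The witness of this cluster is disjoint
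from $\cB$ and from the other ends. By Reimer's inequality, there are at least
$j\ge1$ such ends with probability at most $Ce^{-cs/k}\,2^{-(j-1)}\Pp(O_V)$. Sum
over $j$ and $V$. \qed
\end{pf}

\medskip\noindent\textbf{Proof of Theorem \ref{t2}.}
We show that $N_=(M)\asymp\nu(r_M)/M$. With $N\asymp\nu(1)$ and Lemma \ref{l3},
this gives (\ref{point}). The exponent then follows from
$\pi_1(r)=r^{-5/48+o(1)}$ \cite{LSW} and $\rho(r)=r^{-\xi+o(1)}$ \cite{NQSZ}.

For the upper bound, take either $A_x=\{s\le R(D_x)<2s\}$ and $q=3$, or
$A_x=\{R(D_x)\ge s\}$ and $q=0$. If $k=k(t)\le cs$, condition on $\cF_x$ and
expand $M_x^q$ in its nonnegative summands. Each term involves at most $q$
circuits, and Lemma \ref{l4}(i) applies to the others. Hence
\begin{align*}
\sum_x\big|\E[M_x^qe^{itM_x};A_x]\big|
&\le C\sum_x\E[M_x^q\theta^{J_x};A_x]\\
&\le C\,S(s)^q\,\nu(s)\exp\big(-c\sqrt{|t|S(s)}\,\big).
\end{align*}
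In the last step we used Lemma \ref{l1} on $\{J_x\ge c_1s/k\}$. On the
complement we used the Cauchy--Schwarz inequality, Lemma \ref{l6}, and Lemma
\ref{l1} with exponent $2q$. If $k(t)>cs$, then $|t|S(s)\le C$ and the final
bound follows from Lemma \ref{l1} alone. Fourier inversion gives
\[
M^q\sum_x\Pp(M_x=M,\ A_x)\le C\,S(s)^{q-1}\nu(s).
\]
Use $q=0$ at $s=r_M$, and $q=3$ at each $s=2^i\le r_M$. By (\ref{sum}),
\[
N_=(M)\le\frac{C\nu(r_M)}{S(r_M)}+\frac C{M^3}\sum_{s=2^i\le r_M}S(s)^2\nu(s)
\le\frac{C\nu(r_M)}M .
\]

For the lower bound, first let $M$ be large. By Lemma \ref{l1} and
(\ref{cover}), the mean number of ends of radius at least $K_1s$ is at most
$C\nu(s)/K_1$. By (\ref{lower}) we can thus fix $K_1$ so that the events
$A_x=\{s\le R(D_x)<K_1s\}$ satisfy $\sum_x\Pp(A_x)\ge c\nu(s)$. Take
$k=\lfloor\delta s\rfloor$, with $\delta$ small and fixed. By Lemma \ref{l6},
requiring $J_x\ge1$ removes at most a quarter of this sum. By Lemma \ref{l1}
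with $q=1$ and Markov's inequality, so does requiring
$\E[M_x\mid\cF_x]\le AS(k)$, for a large fixed $A$.

These conditions are determined by $\cF_x$. When they hold, pick one circuit
$\gamma$ in $D_x$. Given $\cF_x$, we have $\E X_\gamma\le AS(k)$. The remainder
$M_x-X_\gamma$ is independent of $X_\gamma$, and lies in $[0,2AS(k)]$ with
probability at least $1/2$. With $K_0$ from Lemma \ref{l5}, choose
$s\asymp r_M$ so that
\[
(K_0+2A)S(k)\le M\le C(K_0+2A)S(k).
\]
Lemma \ref{l5} gives $\Pp(M_x=M\mid\cF_x)\ge c/M$. Summing over $x$ yields
$N_=(M)\ge c\nu(r_M)/M$.

For bounded $M$ put $r=M+3$, and suppose that the terminals are joined to
$B(z,r)$ by disjoint paths. Open the boundary of this box and a straight segment
of $M+1$ sites pointing inward from the middle of one side. Close the rest of
the box. This costs a bounded factor in probability. The boundary lies in $\cB$.
So does the first site of the segment, which has two neighbors on the boundary.
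The other $M$ sites form a dangling end. Hence
$N_=(M)\ge c\sum_z\psi_r(z)\ge c\nu(1)$, where the sum runs over the boxes that
contain no terminal. \qed

\medskip
The simulations of \cite{PBH}, for site percolation on the square and cubic
lattices, gave $\kappa=0.83$ in $d=2$ and $0.74$ in $d=3$, against predicted
values of $0.87$ and $0.74$. Theorem \ref{t2} shows that on the triangular
lattice the prediction needs no correction. If universality holds, the gap in
$d=2$ is therefore an effect of the finite range of the fit. In $d=3$ the
existence of the two fractal dimensions remains open, and (\ref{tail}) is the
form of the relation that does not require it. We have not proved a pointwise
law in $d=3$, and we have not treated the chemical lengths of the ends.

For comb models of diffusion, Theorem \ref{t1} prescribes the teeth at every
scale. Up to constant factors, each box of radius $r$ visited by the backbone
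carries on average one tooth of mass at least $S(r)$. In the plane $\kappa<1$,
so the mean mass of a tooth diverges with the size of the sample.

\end{document}
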